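# Violation of Lyapunov Exponent Pairing for a Sheared Hard-Sphere Gas in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the infinite-time Lyapunov spectrum of hard spheres obeying the SLLOD equations, with shear rate $\gamma$ and constant friction $\alpha\propto\gamma^2$, can violate the conjugate pairing rule, and we compute the violation. At fixed low density and uniformly in the number of spheres, we construct steady states with mean flight time $\tau$ whose extreme pair deviates, to leading order, by $-\alpha\gamma^2\tau^2/12$. The fourth-order estimate of Panja and van Zon is therefore attained. In other steady states the deviation is $-\alpha\gamma\tau/(6\sqrt{13})$, which is of third order, so that estimate does not hold in general. For a binary mixture the third-order violation is extensive. For uniformly hyperbolic steady states at any density, we also derive the fourth-order coefficient of the central pair and bound its rotational part from below, independently of system size.

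---

The SLLOD equations with Lees-Edwards boundaries [1,2] keep a thermostatted fluid in homogeneous shear. Its viscosity is related to the sum of its Lyapunov exponents. A single pair of exponents then suffices if all conjugate pairs have the same sum, a property called the conjugate pairing rule (CPR) [3]. The CPR is a theorem for potential forces with constant damping [4] or with an iso-kinetic thermostat [5,6]. Under shear, simulations first suggested small deviations [7] and later found none within their accuracy [8]. Panja and van Zon [9,10] replaced the iso-kinetic thermostat by a constant friction, as is appropriate for many particles [11]. They showed that the known proofs of the CPR then fail, and argued that the deviations are at most $O(\gamma^4)$. Their estimate is made over times of the order of a flight time and extended heuristically to infinite times. They report that kinetic theory gives the same order for the extreme pair [12]. Taniguchi and Morriss, on the other hand, obtained exact pairing for white-noise interactions [13]. To our knowledge, it has not been proved that sheared hard spheres deviate from the CPR at all.

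Here we prove that they do, for the constant friction model of Refs. [9,10]. We first compute the central pair of exponents for any number of spheres. We then construct steady states whose extreme pair can be computed in the thermodynamic limit. The results are stated as (a), (b) and (c) below.

Consider $N$ spheres of unit mass and diameter $\sigma$ in a cubic Lees-Edwards box. Let $R$, $P$ and $V=P+\gamma CR$ be the $3N$-dimensional vectors of positions, peculiar momenta and laboratory velocities, where $C$ acts on each sphere as the matrix $\hat x\hat y^{T}$. Flights and collisions are described by

$$
\dot R=V,\qquad \dot P=-\gamma CP-\alpha P;\qquad\quad V_+=UV_-,\qquad U=I-2\hat N\hat N^{T}. \tag{1}
$$

Here $\hat N$ is the unit normal to the contact surface in configuration space, and the coordinates are those of the colliding images. We take $0<\alpha\le\alpha_*\gamma^2$ with $\alpha_*$ fixed. A *steady state* is an ergodic invariant probability measure, with the offset of the boundary counted as a coordinate. Angular brackets denote time averages.

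A deviation $u=\delta R$ obeys $\ddot u=\alpha\gamma Cu-\alpha\dot u$ during flights. At a collision [10,14],

$$
u_+=Uu_-,\qquad \dot u_+=U[\dot u_-+(K_0+K_1)u_-], \tag{2}
$$

$$
K_0=\frac{2\sqrt2}{\sigma}|\hat N\cdot V_-|\,T^{T}\Pi T,\qquad
T=I-\frac{V_-\hat N^{T}}{\hat N\cdot V_-},\qquad
K_1=2\alpha\gamma\,\frac{\hat N\cdot CR}{|\hat N\cdot V_-|}\,\hat N\hat N^{T}.
$$

The projector $\Pi$ selects the relative displacements of the colliding pair perpendicular to their line of centers. The matrix $K_0$ comes from the change of $\hat N$, and $K_1$ from the jump of the acceleration. Both are symmetric and involve only the relative coordinate of the pair. Moreover, $K_0\ge0$ and $K_0V_-=0$.

The total peculiar momentum vanishes in a steady state. The center of mass contributes three exactly paired exponents $(0,-\alpha)$, which we remove by imposing $\sum_iu_i=0$. With $m=3N-3$, the remaining exponents are $\lambda_1\ge\dots\ge\lambda_{2m}$. The CPR says that all the quantities

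$$
\Delta_i=\lambda_i+\lambda_{2m+1-i}+\alpha
$$

vanish. Their sum always does, because phase-space volume contracts at the rate $m\alpha$.

Split $C=S+A$ into its symmetric and antisymmetric parts. For two tangent solutions $e$ and $f$, the form $\Omega=e\cdot\dot f-\dot e\cdot f$ is conserved in collisions. During flights,

$$
\dot\Omega=-\alpha\Omega+2\alpha\gamma\;e\cdot Af. \tag{3}
$$

Suppose that $e$ and $f$ span an invariant plane with exponents $\lambda$ and $\lambda'$, on which $|\Omega|$ is uniformly comparable to the phase-space area. Taking growth rates in Eq. (3) gives

$$
\lambda+\lambda'+\alpha=2\alpha\gamma\left\langle \frac{e\cdot Af}{\Omega}\right\rangle. \tag{4}
$$

This identity is exact at infinite time and already displays the small factor $\alpha\gamma$. It remains to locate such planes.

We begin with the central pair. Call a steady state *regular* if the following conditions hold for fixed positive constants $\tau_\pm$ and $v_\pm$. The flight times of every sphere lie in $[\tau_-,\tau_+]$, peculiar speeds are at most $v_+$, normal relative speeds at collisions are at least $v_-$, and $|P|^2\ge Nv_-^2$.

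At each collision of sphere $i$, let $\rho_i$ be the vector from the contact point to its center. Interpolate $\rho_i$ linearly between these collisions, subtract the mean over $i$, and define

$$
\xi=P+\gamma C\rho,\qquad n=\xi/|\xi|,\qquad q=(P-\dot\rho)/|\xi|.
$$

For a colliding pair, $\xi_i-\xi_j=v_i-v_j$. Hence $n_+=Un_-$ and $K_0n_-=0$. Between collisions,

$$
\dot\xi=-\gamma C(P-\dot\rho)-\alpha P,\qquad |\dot n|=O(\gamma). \tag{5}
$$

By a *field* we mean a function $\phi(t)$ with $\sum_i\phi_i=0$, with square-integrable derivative between collisions, and with $\phi_+=U\phi_-$ at collisions. It is *transverse* if $\phi\cdot n=0$. Put

$$
Q(\phi,u)=\int\dot\phi\cdot\dot u\,dt+\sum_{\rm coll}\phi_-\cdot K_0u_-,\qquad
\|u\|^2=Q(u,u)+\int|u|^2dt.
$$

We call a regular state *hyperbolic* if, for a fixed $\mu>0$ and all transverse fields of compact support,

$$
Q(\phi,\phi)\ge\mu^2\int|\phi|^2dt. \tag{6}
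$$

This is a uniform version of the condition that the direction of motion be the only neutral direction [15]. We verify it below for $N=2$; for larger $N$ it is a hypothesis. The constants in the following $O$ symbols depend only on $\tau_\pm$, $v_\pm$, $\mu$, $\alpha_*$ and an upper bound on $\sigma$.

Integration by parts shows that $u$ is a tangent solution precisely when $Q(\phi,u)+Q_1(\phi,u)=0$ for all fields $\phi$ of compact support, where

$$
Q_1(\phi,u)=\int\phi\cdot(\alpha\gamma Cu-\alpha\dot u)\,dt+\sum_{\rm coll}\phi_-\cdot K_1u_-.
$$

On each flight of sphere $i$ we have $\sup|u_i|^2\le O(1)\int(|u_i|^2+|\dot u_i|^2)dt$. Summing over flights gives $|Q_1(\phi,u)|\le O(\gamma^2)\|\phi\|\|u\|$. Summing over spheres bounds $|u(t)|$ by the norm near time $t$. For a tangent solution, the flight equation bounds $|\dot u(t)|$ in the same way.

Fix a time $s$ between collisions and use the weighted norm $\|u\|_s=\|e^{-\nu|t-s|}u\|$ with $\nu=\mu/2$, following the method of Combes and Thomas [16]. For transverse $\phi$, Eq. (6) gives

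$$
Q(e^{-\nu|t-s|}\phi,\,e^{\nu|t-s|}\phi)=Q(\phi,\phi)-\nu^2\!\int|\phi|^2dt\ \ge\ \tfrac34Q(\phi,\phi). \tag{7}
$$

Let $\ell$ be a linear functional with $|\ell(\phi)|\le\|e^{\nu|t-s|}\phi\|$. By the Lax-Milgram lemma, the problem $Q(\phi,w)=\ell(\phi)$ for all transverse $\phi$ has a unique transverse solution of finite norm, and $\|w\|_s=O(1)$. Errors in fields and functionals are understood in these norms, which absorb explicit powers of $t-s$.

Write $u=an+w$ with $w$ transverse, and let $b=n\cdot\dot u$. The tangent equations become

$$
\dot a=b+\dot n\cdot w,\qquad
\dot b=(\dot n-\alpha n)\cdot\dot u+\alpha\gamma\,n\cdot Cu+\sum_{\rm coll}\delta(t-t_{\rm coll})\,n_-\cdot K_1u_-, \tag{8}
$$

$$
Q(\phi,w)=\int(\dot a\phi-a\dot\phi)\cdot\dot n\,dt-Q_1(\phi,u)\qquad(\phi\ \text{transverse}). \tag{9}
$$

Integration from $s$ is a bounded operation in the weighted norm. Integrating Eq. (8) and solving Eq. (9) therefore gives

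$$
u=[a(s)+b(s)(t-s)]\,n+\mathcal Tu,\qquad \|\mathcal T\|=O(\gamma). \tag{10}
$$

For small $\gamma$, the solutions of finite norm thus form a plane $E$, parametrized by $a(s)$ and $b(s)$. The choice $\nu=\mu/4$ gives a plane contained in $E$, hence the same plane. By Oseledets' theorem, $E$ carries two exponents of modulus at most $\mu/4$, and all other exponents have modulus at least $\mu/2$.

These two exponents are $\lambda_m$ and $\lambda_{m+1}$. Indeed, suppose that $m$ exponents were at least $\mu/2$. Some nonzero solution decaying at this rate as $t\to-\infty$ would then satisfy the $m-1$ conditions $w(s)=0$. On the half-line $t<s$, use the weight $e^{\mu(s-t)/4}$, for which Eq. (7) still holds, and integrate Eq. (8) from $-\infty$. This gives Eq. (10) without its first term, so $u=0$, a contradiction. The same argument on $t>s$ shows that at most $m-1$ exponents lie at or below $-\mu/2$.

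Let $e,f\in E$ have $(a(s),b(s))=(1,0)$ and $(0,1)$, respectively. At time $s$ their phase-space norms are $O(1)$ and their transverse parts are $O(\gamma)$. Hence $\Omega(e,f)=1+O(\gamma)$, and Eq. (4) applies. For $X=C,A,S$, define the transverse field $w_X^s$ and the number $D[X]$ by

$$
Q(\phi,w^s_X)=\int[\phi-(t-s)\dot\phi]\cdot Xq\,dt,\qquad
D[X]=2\,\langle An(s)\cdot w_X^s(s)\rangle. \tag{11}
$$

By Eq. (5), $\dot n=-\gamma Cq+O(\gamma)n+O(\gamma^2)$. The term along $n$ contributes only $O(\gamma^2)$ to Eq. (9), because $\phi\cdot n=0$ and $\dot\phi\cdot n=-\phi\cdot\dot n$. The transverse part of $f$ is therefore $-\gamma w_C^s+O(\gamma^2)$. At time $s$ we obtain $e\cdot Af=\gamma An\cdot w_C^s+O(\gamma^2)$, and Eq. (4) becomes

$$
\Delta_m=\alpha\gamma^2\,(D[A]+D[S])+O(\alpha\gamma^3). \tag{12}
$$

The rotational part $D[A]$ is positive, as we now show. The collision law is covariant under rotations, and differentiating this covariance gives $(AU-UA)V_-=UK_0AR$. Only relative coordinates enter, so

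$$
A\xi_+=U(A\xi_-+K_0A\rho).
$$

Also $\hat N\cdot A\rho=0$, so $\eta=A\rho/|\xi(s)|$ is a field. For any field $\psi$ of compact support, integration by parts gives

$$
\int\dot\psi\cdot A(\xi-\dot\rho)\,dt=-Q(\psi,A\rho)-\int\psi\cdot A\dot\xi\,dt.
$$

Since $|\xi(t)|/|\xi(s)|=1+O(\gamma|t-s|)$, this says that $\int\dot\psi\cdot Aq\,dt=-Q(\psi,\eta)+O(\gamma)$. Take $\psi=(t-s)\phi$ and use

$$
\phi-(t-s)\dot\phi=2\phi-\dot\psi,\qquad
Q(\psi,\eta)=Q(\phi,(t-s)\eta)+2\int\phi\cdot\dot\eta\,dt.
$$

As $Aq=An-\dot\eta+O(\gamma)$, the first equation in (11) becomes

$$
Q(\phi,w_A^s)=2\int\phi\cdot An\,dt+Q(\phi,(t-s)\eta)+O(\gamma).
$$

The component of $(t-s)\eta$ along $n$ contributes $O(\gamma)$ to this equation, and its transverse component vanishes at $t=s$. Let $\chi$ be the transverse solution of $Q(\phi,\chi)=\int\phi\cdot An\,dt$. We conclude that

$$
D[A]=4\langle An\cdot\chi\rangle+O(\gamma). \tag{13}
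$$

Write $\bar Q$ for $Q$ per unit time. For a stationary transverse field $\phi$, the inequality $\bar Q(\chi-\phi,\chi-\phi)\ge0$ gives

$$
\langle An\cdot\chi\rangle\ge2\langle An\cdot\phi\rangle-\bar Q(\phi,\phi).
$$

On each flight $(t_a,t_b)$ of sphere $i$, choose $\phi_i=\theta An_i$ with $\theta=(t-t_a)(t_b-t)/2$. This is transverse, and it vanishes for both spheres in every collision. Subtracting its mean over $i$ leaves $An\cdot\phi$ unchanged and cannot increase $\bar Q$. Finally, $\int(2\theta-\dot\theta^2)dt=(t_b-t_a)^3/12$ and $|An_i|^2=(n_{ix}^2+n_{iy}^2)/4$. Denoting the duration of the current flight of sphere $i$ by $\tau_i$, we find

$$
D[A]\ \ge\ \frac1{12}\left\langle\frac{\sum_i(p_{ix}^2+p_{iy}^2)\,\tau_i^2}{\sum_ip_i^2}\right\rangle-O(\gamma). \tag{14}
$$

For two spheres we can go further. In the relative coordinate, $K_0\ge2v_-/\sigma$ on the plane perpendicular to $n$. The value of a transverse field at the end of each flight is thus controlled by $Q$, and Eq. (6) follows with $\mu$ independent of $\sigma$. The bound $\|w_C^s\|_s=O(1)$ also shows that $w_C^s=O(\sqrt\sigma)$ at both ends of the flight $(t_a,t_b)$ containing $s$.

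Insert $\phi=\theta An$ in Eq. (11), where now $\theta$ vanishes outside this flight and $-\ddot\theta=\delta(t-s)$ inside it. Up to $O(\sqrt\sigma+\gamma)$, the left side is $An\cdot w_C^s(s)$. The right side is

$$
2\,An\cdot Cn\int\theta\,dt=\tfrac12n_y^2\,(s-t_a)(t_b-s),
$$

where $n$ is the direction of relative motion. Averaging over $s$ gives

$$
\Delta_3=\alpha\gamma^2\left[\tfrac16\langle\tau_1^2n_y^2\rangle+O(\sqrt\sigma+\gamma)\right]. \tag{15}
$$

We have proved our first result.

*(a) For small $\gamma$, the central pair of every regular hyperbolic steady state obeys Eqs. (12)–(14), with constants that depend on $N$ only through $\tau_\pm$, $v_\pm$ and $\mu$. Every regular steady state of two spheres is hyperbolic and obeys Eq. (15).*

A quarter turn about the $z$ axis preserves $A$ and reverses $S$. If the statistics of the trajectory become isotropic as $\gamma\to0$, as is usually assumed for a bulk fluid, then $D[S]$ drops out. The coefficient of $\alpha\gamma^2$ is then at least $1/18$ of the energy-weighted mean of $\tau_i^2$. Isotropy is an additional assumption, and we do not use it in what follows.

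We now construct steady states, starting with two spheres in a box of side $L$. Their relative coordinate $r$ moves among balls of radius $\sigma$ centered on the lattice

$$
\Gamma(t)=\{L(l_1+\gamma tl_2,\,l_2,\,l_3):\ l_1,l_2,l_3\in\mathbb Z\}.
$$

The construction is a form of the anti-integrable limit [17]. We regulate the energy through the choice of collision sequence, an idea also used for Fermi acceleration [18].

Choose units in which the flights will have length and relative speed close to 1. For $h=0$ or $1$, let $d_k$ be the vector $(1,1,h)/\sqrt{2+h^2}$ rotated by $k\pi/2$ about the $z$ axis. For $h=0$ all motion is kept in the plane $z=0$. We take four small parameters in the order $\zeta,L,\sigma,\gamma$, each sufficiently small given the preceding ones. The symbol $o(1)$ denotes an error that vanishes with them.

The $k$th flight will join two balls separated by a lattice vector $x_k$ close to $[1\pm(-1)^k\zeta]d_k$. Choose $|l_2|$ prime and $l_1$ not divisible by it, so that $x_k$ is primitive. The ratio of consecutive primes tends to one, so the error of this approximation vanishes with $L$, uniformly in $t$. Nonzero cross products of lattice vectors have length at least $L^2$. All other lattice points are therefore at distance at least $L^2/2$ from the segment $x_k$, and no other ball obstructs the flight when $\sigma,\gamma\ll L^2$.

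Suppose inductively that we have a family of trajectories leaving the $k$th ball, parametrized by the outgoing direction $d$ in a small fixed cap around $d_k$ (an arc if $h=0$). Suppose that the departure time and speed $v$ have derivatives $O(\sigma)$ with respect to $d$, and that the contact normal has derivative $O(1)$. Initially we may take all three constant.

After a time $t$ near $1$, the position relative to the next ball is $tvd-x_k$, with an error $O(\sigma+\gamma)$ in the $C^1$ norm. By the inverse function theorem, each point of that ball with normal near the direction $d_{k+1}-d_k$ is hit for a unique $(d,t)$. The arrival time and velocity have derivatives $O(\sigma)$ with respect to this normal. The new outgoing direction is thus $C^1$-close to the specular reflection of $d_k$. That reflection is a local diffeomorphism of the normal, because the collision is not grazing, so the outgoing directions cover the cap around $d_{k+1}$. The old derivative bounds enter the new ones only multiplied by $\sigma$, so the constants do not grow. This completes the induction step.

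To keep the speed near 1, use the same sign in $x_k$ for flights $2j$ and $2j+1$. During a flight the relative peculiar momentum obeys

$$
\frac{d}{dt}\ln|p|=-\alpha-\gamma\,\frac{p_xp_y}{p^2},
$$

and a collision changes $|p|$ by $O(\gamma\sigma)$. Since $d_{kx}d_{ky}=(-1)^k/(2+h^2)$, the two flights change $\ln|p|$ by $\mp2\gamma\zeta[1+o(1)]/(2+h^2)$. Choose the upper sign when the central member of the family has speed above 1, and the lower sign otherwise. Every member then keeps the speed $1+O(\sigma+\gamma)$.

The nested compact families have a trajectory in common. Its limit set is compact and invariant, and stays away from grazing collisions. By the Krylov-Bogolyubov theorem it carries an ergodic measure. This is a regular steady state whose flights have directions $d_k+o(1)$ and durations $1+o(1)$.

To pass to the thermodynamic limit, place spheres of a first kind at $r/2+\Gamma(t)$ and spheres of a second kind at $-r/2+\Gamma(t)$. For every $J$, this solves Eq. (1) for $N=2J^3$ spheres in a box of side $JL$, at the same density. Each collision becomes $J^3$ simultaneous collisions of disjoint pairs. An ergodic lift of the two-sphere measure is a steady state of this system. We must now control all deviations, including those that break the spatial periodicity.

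Let $\mathsf H_k$ be the $6\times6$ tangent map of a flight. Let $\mathsf L_k$ be the two-sphere tangent map of that flight and the following collision, in the relative coordinate. Use a frame that makes a quarter turn at each collision. The collision from $d_0$ to $d_1$ has its normal along $x$, and Eq. (2) gives $\sigma\mathsf L_k=\mathsf L^0+o(1)$, where

$$
\mathsf L^0(u,\dot u)=\frac{2}{\sqrt{2+h^2}}\,\big(0,\ B(u+\dot u)\big),
$$

$$
Bu=\big(u_y-u_x,\ \ u_x-u_y-h(u_z-hu_x),\ \ u_z-hu_x\big).
$$

The matrix $B$ annihilates $d_0$. On $d_0^\perp$, in the coordinates $(u_x,u_z)$, it equals

$$
\begin{pmatrix}-2&-h\\-h&1\end{pmatrix}. \tag{16}
$$

Its eigenvalues are $-2$ and $1$ for $h=0$, and $-(\sqrt{13}+1)/2$ and $(\sqrt{13}-1)/2$ for $h=1$. In both cases the dominant eigenvalue is simple and negative. Let $w_e$ be its eigenvector.

There is therefore an arbitrarily narrow closed convex cone $\mathcal K$ around $(0,w_e)$ whose nonzero vectors are mapped into its interior by every matrix close enough to $-\mathsf L^0$. Such maps contract the projective metric of the cone. They determine a unique invariant line in it, and all interior vectors grow with the largest exponent [19]. The inverse maps have the same structure, with $d_k$ replaced by $-d_{-k}$. Their dominant vector $w_f$ is obtained from $w_e$ by exchanging $x$ and $y$.

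In the $N$-sphere system put $Z_i=\pm(\delta r_i,\delta v_i)$, with the sign given by the kind of sphere. For a pair about to collide, $Z_i+Z_j$ is the relative deviation, while $Z_i-Z_j$ is proportional to the center-of-mass deviation. One step of the dynamics is thus

$$
Z_i\ \mapsto\ \tfrac12(\mathsf L_k+\mathsf H_k)Z_i+\tfrac12(\mathsf L_k-\mathsf H_k)Z_j. \tag{17}
$$

Both matrices $\sigma(\mathsf L_k\pm\mathsf H_k)$ equal $\mathsf L^0+o(1)$. Apart from an overall sign, Eq. (17) therefore preserves the condition that all $Z_i$ lie in $\mathcal K$. A uniform deviation $Z_i=Z$ evolves by $\mathsf L_k$.

Given any deviation, choose $Z$ in the interior of $\mathcal K$ so large that $Z\pm Z_i\in\mathcal K$ for all $i$. This relation persists at all later steps and implies $|Z_i|=O(|Z|)$. No deviation can therefore grow faster than the uniform one. The same argument applies backward in time, and hence

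$$
\lambda_{\max}^{(N)}=\lambda_{\max}^{(2)},\qquad \lambda_{\min}^{(N)}=\lambda_{\min}^{(2)}\qquad\text{for all }N=2J^3. \tag{18}
$$

It remains to evaluate $\Delta_1$ for two spheres. For $h=0$ the $z$ components decouple, and their two exponents sum to exactly $-\alpha$. The extreme exponents belong to in-plane deviations, since $w_e$ and $w_f$ lie in the plane $z=0$. So do the central ones, by the uniqueness in Eq. (10) and the symmetry $z\to-z$. Thus $\Delta_2=0$ and $\Delta_1=-\Delta_3$. Inserting $n_y^2=\frac12+o(1)$ in Eq. (15) and restoring the mean flight time $\tau$ gives

$$
\lambda_{\max}+\lambda_{\min}+\alpha=-\frac{\alpha\gamma^2\tau^2}{12}\,[1+o(1)]. \tag{19}
$$

For $h=1$, Eq. (16) gives

$$
w_e=(1,-1-\kappa,\kappa),\qquad w_f=(-1-\kappa,1,\kappa),\qquad \kappa=(\sqrt{13}-3)/2.
$$

On a flight $0<t<1$, the two invariant lines are spanned by $e=tw_e$ and $f=(t-1)w_f$, up to $o(1)$ in positions and velocities. Using $\kappa^2=1-3\kappa$, we find, again up to $o(1)$,

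$$
\Omega=w_e\cdot w_f=-(1+5\kappa),\qquad 2\,e\cdot Af=t(1-t)(1-\kappa).
$$

Since $\Omega$ stays away from zero, Eq. (4) applies. With $(1-\kappa)/(1+5\kappa)=1/\sqrt{13}$, it yields

$$
\lambda_{\max}+\lambda_{\min}+\alpha=-\frac{\alpha\gamma\tau}{6\sqrt{13}}\,[1+o(1)]. \tag{20}
$$

This proves our second result.

*(b) Let $\epsilon>0$ and fix any sufficiently small volume fraction. For all sufficiently small $\gamma$, all $0<\alpha\le\alpha_*\gamma^2$ and every $N=2J^3$, there is a steady state obeying Eq. (19) and another obeying Eq. (20), with relative errors below $\epsilon$. The extreme exponents of these states, and the smallness conditions, are independent of $N$.*

For $\alpha\propto\gamma^2$, Eq. (20) is of third order. The third-order term is excluded in Ref. [9] by the symmetry $\gamma\to-\gamma$. That step requires the reflection $x\to-x$ to map the steady state at $\gamma$ to the continuation of the same state at $-\gamma$. Here the reflection instead reverses the sense in which the $d_k$ rotate, and states with the opposite sense have the opposite sign in Eq. (20).

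Finally, we show that the violation can involve a finite fraction of the spectrum. Give the two kinds of spheres masses $M_1$ and $M_2$, as is allowed in Ref. [10], and set $\beta_{1,2}=M_{2,1}/(M_1+M_2)$. The relative motion is unchanged, so we may place the spheres at $\beta_1r+\Gamma(t)$ and $-\beta_2r+\Gamma(t)$. Divide each $Z_i$ by the $\beta$ of its kind. Equation (3) then holds with the scalar product weighted by $\beta$, which is proportional to the mass-weighted product of the original deviations. Equation (17) becomes

$$
Z\mapsto[\mathcal P_{k+1}\otimes\mathsf L_k+(1-\mathcal P_{k+1})\otimes\mathsf H_k]\,Z.
$$

Here $\mathcal P_{k+1}$ is the orthogonal projector that replaces both entries of each pair in the next collision by $\beta_1Z_i+\beta_2Z_j$. Multiplied by $\sigma$, this map equals $\mathcal P_{k+1}\otimes\mathsf L^0+o(1)$ in operator norm, uniformly in $N$.

In the natural bases, $\mathcal P_{k+1}$ maps the range of $\mathcal P_k$ to its own range by a matrix $\mathsf G_k$, equal to $\beta_1I$ plus $\beta_2$ times a permutation matrix. The singular values of $\mathsf G_k$ are at least $|\beta_1-\beta_2|$. For $h=1$ and a mass ratio of at least 4,

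$$
|\beta_1-\beta_2|\ge\frac35>\frac{\sqrt{13}-1}{\sqrt{13}+1}.
$$

The right side is the ratio of the moduli of the two eigenvalues of Eq. (16). Under the limiting maps, the $N/2$-dimensional spaces $\operatorname{ran}\mathcal P_k\otimes(0,w_e)$ therefore expand uniformly faster than an invariant complement. This complement consists of $\ker\mathcal P_{k+1}\otimes(0,w_e)$ and the remaining spectral subspace of $\mathsf L^0$ for each sphere. The angle between the two is bounded below by the same estimate on $\mathsf G_k$.

A splitting with such a gap persists under perturbations that are small in operator norm, with bounds independent of dimension [20]. The $N/2$ largest exponents thus belong to spaces within $o(1)$ of those just described. Likewise, just before each collision, the $N/2$ smallest belong to spaces within $o(1)$ of $\operatorname{ran}\mathcal P_{k+1}\otimes(0,w_f)$.

Between these two families of spaces, the matrices of $\Omega$ and $e\cdot Af$ on a flight are

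$$
(w_e\cdot w_f)\,\mathsf G_k+o(1)\qquad\text{and}\qquad t(t-1)(w_e\cdot Aw_f)\,\mathsf G_k+o(1).
$$

The first has a bounded inverse, so its determinant along tangent solutions grows at the sum of the $N$ exponents concerned. Apply Eq. (3) to the logarithm of this determinant. The factor $\mathsf G_k$ cancels in the resulting trace, and we obtain the third result.

*(c) For a binary mixture with a fixed mass ratio of at least 4, under the conditions of (b), there are steady states in which, uniformly in $N$,*

$$
\frac2N\sum_{i=1}^{N/2}\Delta_i=-\frac{\alpha\gamma\tau}{6\sqrt{13}}\,[1+o(1)]. \tag{21}
$$

The sum covers one sixth of all pairs. The exponents are bounded uniformly in $N$, so every limiting distribution of exponents of these states is asymmetric about $-\alpha/2$.

In summary, the CPR is not a property of the SLLOD dynamics of hard spheres with constant friction, and the thermodynamic limit does not restore it. Fourth-order deviations occur, with the coefficients given in Eqs. (12), (15) and (19). Third-order deviations occur as well, so a fourth-order bound for all pairs requires an assumption on the steady state.

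These results do not settle the question for the state reached from typical initial conditions. The states in (b) and (c) require no unproved hypothesis, but they are spatially periodic and unstable. Result (a) covers disordered states at any density, but it excludes arbitrarily long flights and nearly grazing collisions. Its range of shear rates also shrinks if $\mu$ decreases with the size of the system. Under the usual idealization of a fluid as uniformly hyperbolic [21] and isotropic, Eqs. (12) and (14) predict a strictly positive deviation of order $\gamma^4$ for the central pair. A proof without this idealization, and a treatment of the iso-kinetic thermostat, remain open.

---

[1] A. W. Lees and S. F. Edwards, J. Phys. C **5**, 1921 (1972).

[2] D. J. Evans and G. P. Morriss, *Statistical Mechanics of Nonequilibrium Liquids* (Academic, London, 1990).

[3] D. J. Evans, E. G. D. Cohen, and G. P. Morriss, Phys. Rev. A **42**, 5990 (1990).

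[4] U. Dressler, Phys. Rev. A **38**, 2103 (1988).

[5] C. P. Dettmann and G. P. Morriss, Phys. Rev. E **53**, R5545 (1996).

[6] M. P. Wojtkowski and C. Liverani, Commun. Math. Phys. **194**, 47 (1998).

[7] D. J. Searles, D. J. Evans, and D. J. Isbister, Chaos **8**, 337 (1998).

[8] G. P. Morriss, Phys. Rev. E **65**, 017201 (2002).

[9] D. Panja and R. van Zon, Phys. Rev. E **65**, 060102(R) (2002).

[10] D. Panja and R. van Zon, Phys. Rev. E **66**, 021101 (2002).

[11] R. van Zon, Phys. Rev. E **60**, 4158 (1999).

[12] R. van Zon, Ph.D. thesis, Utrecht University (2000), as cited in Ref. [9].

[13] T. Taniguchi and G. P. Morriss, arXiv:nlin/0204003.

[14] R. van Zon and H. van Beijeren, J. Stat. Phys. **109**, 641 (2002).

[15] Ya. G. Sinai and N. I. Chernov, Russ. Math. Surv. **42**(3), 181 (1987).

[16] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[17] S. Bolotin and D. Treschev, arXiv:1601.06093.

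[18] V. Gelfreich and D. Turaev, J. Phys. A **41**, 212003 (2008).

[19] G. Birkhoff, Trans. Am. Math. Soc. **85**, 219 (1957); D. Ruelle, Adv. Math. **32**, 68 (1979).

[20] This is the graph transform argument; see M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds* (Springer, Berlin, 1977).

[21] G. Gallavotti and E. G. D. Cohen, Phys. Rev. Lett. **74**, 2694 (1995).
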